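\documentclass[onecolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1 \rangle}
\def\E{\mathbb{E}}

\begin{document}

\title{Bell test for a two-mode squeezed vacuum in phase space with arbitrarily
low detection efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a single two-mode squeezed vacuum can violate a Bell inequality at
any nonzero detection efficiency. The test uses only beam splitters,
displacements, and a fixed number of on/off detectors. It has two outcomes,
finitely many settings, and no postselection. When both parties are inefficient,
the bound efficiency vanishes faster than any power of the squeezing parameter,
whereas the best earlier tests on this state approach $2/3$. When one party is
efficient, the bound efficiency of the other is zero for every squeezing
parameter.
\end{abstract}

\maketitle

\section{Introduction}

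Local-realistic theories restrict the correlations between distant measurements,
and entangled states can violate these restrictions \cite{Bell64,CHSH69}. A
violation is conclusive only if the trials in which photons are lost are kept
\cite{Pearle70}. Each Bell test therefore has a bound efficiency below which it
fails. For two settings and two outcomes the lowest symmetric bound is Eberhard's
value $2/3$ \cite{Eberhard93}.

The basic entangled state of continuous-variable optics is the two-mode squeezed
vacuum state (TMSS). Its nonlocality can be tested in phase space by displacing
each mode and counting photons \cite{Banaszek99}. Lee and Jeong \cite{Lee11}
studied such tests for high-dimensional Bell inequalities \cite{Collins02} and
found that additional outcomes improve the tolerance to inefficiency. As the
squeezing parameter $r$ tends to zero, their bound efficiency approaches $2/3$ in
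the symmetric case and $1/2$ when one party is efficient. They suggested that
additional settings might lower it. Later studies of the TMSS again reached $2/3$
\cite{Brask12,McDermott22}, and we know of no lower symmetric bound for this
state. An asymmetric bound of $43.7\%$ was obtained with an atom-photon state
\cite{Brask12}. Steering and measurement incompatibility, which are necessary for
nonlocality, are known to survive losses above one half \cite{Ji16,Mehboudi24}.

Lower bounds exist for other states. Two ququarts allow $61.8\%$
\cite{Vertesi10}, and the bound tends to zero for maximally entangled states of
growing dimension \cite{Massar02,Miklin22,Distillable26}. Recently, de Gois,
Santos, and Vieira proved that no finite classical message reproduces all
correlations of two maximally entangled ququarts \cite{deGois26} (see also
Ref.~\cite{Castellano26}). Their proof uses the quadratic growth of a quantum
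probability near its exact zeros. All these results require an essentially intact
entangled state whenever both parties register a particle, as is the case for a
photon spread over many modes. They do not apply to a TMSS. There each party holds
one mode, and a lost photon gives no signal of its loss: it changes the state that
is measured and fills in the zeros.

In this paper we show that the TMSS nevertheless has no positive bound efficiency.
Each party splits its mode into several parts and displaces them by the roots of a
polynomial, which serves as the measurement setting. We (i) derive Bell
inequalities whose settings are complex polynomials, (ii) find settings for which
the effect of photon loss cancels up to a chosen order in $r$, and (iii) prove the
following two statements about the efficiencies $\eta_A$ and $\eta_B$.
\begin{itemize}
\item For any $\eta_A,\eta_B>0$, every TMSS with sufficiently small $r>0$ violates
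a Bell inequality. For $\eta_A=\eta_B$ the bound efficiency is $O(r^{\kappa})$ as
$r\to0$, for every $\kappa>0$.
\item For $\eta_A=1$, every TMSS with $r>0$ violates a Bell inequality at every
$\eta_B>0$.
\end{itemize}

The inequalities are derived in Sec.~\ref{sec:ineq}. In Sec.~\ref{sec:viol} we
describe the optical measurement, bound the Bell function of the lossy TMSS, and
treat the symmetric and asymmetric cases. Section~\ref{sec:disc} discusses the
cost of the test and concludes.

\section{Many-setting Bell inequalities in the polynomial representation}
\label{sec:ineq}

Suppose that Alice and Bob choose settings $a$ and $b$, and that each obtains an
outcome $0$ or $1$. Let $P(a,b)$ be the probability that both obtain $1$. Our
inequalities depend on two integers, $m\geq2$ and $d>m^2+4m$, in terms of which
\begin{gather}
K=\frac{m(m+1)}{2},\qquad R=d-3(m-1),\qquad t=R-2K-1=d-m^2-4m+2,\nonumber\\
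n_A=2d+2m,\qquad n_B=2d+3m,\qquad n=n_A+n_B .
\label{eq:param}
\end{gather}
Throughout the paper, a \emph{constant} is a finite positive number that depends
only on $m$ and $d$.

\subsection{Measurement settings mapped to complex polynomials}
\label{sec:poly}

For polynomials $p(z)=\sum_j p_jz^j$ and $q(z)=\sum_j q_jz^j$ we define a bilinear
pairing and its moments,
\begin{equation}
[p,q]=\sum_j j!\,p_jq_j,\qquad
M_{ij}(p,q)=[z^ip,z^jq]\quad(i,j\geq0,\ i+j<m).
\end{equation}
The moments form a vector $M(p,q)\in\mathbb{C}^K$. We write $\mathbf{e}$ for the
unit vector along the component $M_{00}=[p,q]$.

We identify a polynomial of degree less than $d$ with its coefficient vector, and
denote the unit ball of $\mathbb{C}^d$ by $\mathbb{B}$. The settings are pairs
$a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $\mathbb{B}^2$, to which we assign
\begin{equation}
p_a=a_1+z^{d+m}a_2+z^{n_A},\qquad q_b=b_1+z^{d+m}b_2+z^{n_B}.
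\label{eq:pq}
\end{equation}
Each polynomial consists of two blocks of $d$ consecutive powers and a leading
term. Two monomials whose exponents differ by at least $m$ contribute to no
moment, so that
\begin{equation}
M(p_a,q_b)=M^{(1)}(a_1,b_1)+M^{(2)}(a_2,b_2),
\label{eq:split}
\end{equation}
where $M^{(1)}(u,v)=M(u,v)$ and $M^{(2)}(u,v)=M(z^{d+m}u,z^{d+m}v)$.

Every nonzero combination of moments has large rank. To see this, take
$\xi\in\mathbb{C}^K\setminus\{0\}$. The identity $[zp,q]=[p,\partial_zq]$ gives
\begin{equation}
\xi\cdot M(p,q)\equiv\sum_{i,j}\xi_{ij}M_{ij}(p,q)=[p,T_\xi q],\qquad
T_\xi q=\sum_{i,j}\xi_{ij}\,\partial_z^{\,i}(z^jq).
\end{equation}
If $i$ is the largest index for which some $\xi_{ij}\neq0$, then $T_\xi$ is a
differential operator of order $i\leq m-1$ with nonzero leading coefficient
$\sum_j\xi_{ij}z^j$. Its kernel thus has dimension at most $m-1$. Moreover,
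$T_\xi$ shifts exponents by at most $m-1$. If $q$ lies in a block and its first
and last $m-1$ coefficients in that block vanish, then $T_\xi q$ lies in the same
block, on which the pairing is nondegenerate. Hence the bilinear forms
$\xi\cdot M^{(1)}$ and $\xi\cdot M^{(2)}$ have rank at least
$d-2(m-1)-(m-1)=R$. Their singular values are continuous in $\xi$, and the sphere
$|\xi|=1$ is compact. There is therefore a constant $\sigma$ such that, for both
forms,
\begin{equation}
\sigma_1\geq\dots\geq\sigma_R\geq\sigma|\xi| .
\label{eq:sing}
\end{equation}

To obtain a finite test we fix a resolution $0<\rho\leq1$. We divide
$\mathbb{B}^2$ into cells and choose one representative in each, so finely that
replacing $a$ and $b$ by their representatives changes $M(p_a,q_b)$ by at most
$\rho$ in Euclidean norm. Since $M$ is Lipschitz continuous, $O(\rho^{-4d})$ cells
suffice. Only the representatives are measured, and $P(a,b)$ means the probability
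for the representatives of $a$ and $b$.

\subsection{Correlation functions}
\label{sec:corr}

Let $w$ be the uniform probability density on the ball of radius $\rho$ about the
origin of $\mathbb{C}^K$. For real $x$ and $y$ we define
\begin{equation}
C(x,y)=\E\Bigl[w\bigl(M^{(1)}(a_1,b_1)-x\mathbf{e}\bigr)\,
w\bigl(M^{(2)}(a_2,b_2)+y\mathbf{e}\bigr)\,P(a,b)\Bigr],
\label{eq:C}
\end{equation}
where $\E$ averages over independent uniform $a_1,a_2,b_1,b_2\in\mathbb{B}$. This
is a finite linear combination of measured probabilities with nonnegative
coefficients. By Eq.~(\ref{eq:split}), every pair of measured settings that
contributes to it satisfies
\begin{equation}
|M(p_a,q_b)-(x-y)\mathbf{e}|\leq3\rho .
\label{eq:support}
\end{equation}

In a local-realistic theory $P(a,b)$ is a mixture of products $f(a)g(b)$ with
$0\leq f,g\leq1$. Consider one product. Once $b_1$ and $a_2$ are fixed, the
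remaining averages factorize:
\begin{align}
C(x,y)&=\E_{b_1,a_2}\bigl[F(x)G(y)\bigr],\label{eq:factor}\\
F(x)&=\E_{a_1}\bigl[f(a_1,a_2)\,w\bigl(M^{(1)}(a_1,b_1)-x\mathbf{e}\bigr)\bigr],
\nonumber\\
G(y)&=\E_{b_2}\bigl[g(b_1,b_2)\,w\bigl(M^{(2)}(a_2,b_2)+y\mathbf{e}\bigr)\bigr].
\nonumber
\end{align}
This way of conditioning is modeled on Razborov's analysis of set disjointness
\cite{Razborov92}, which was recently applied to Bell tests in
Ref.~\cite{Distillable26}. We now show that $F$ and $G$ are smooth, however
irregular $f$ and $g$ may be. The idea that averaging over constrained settings
smooths a classical response also underlies Ref.~\cite{deGois26}. Here we need it
for $K$ simultaneous constraints and for derivatives of high order.

Let $\Lambda(u,v)$ stand for $M^{(1)}(u,v)$ or $M^{(2)}(v,u)$. For any measurable
$f:\mathbb{B}\to[0,1]$, extended by zero outside $\mathbb{B}$, put
\begin{equation}
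\chi_v(\xi)=\E_u\bigl[f(u)\exp\bigl(i\,\mathrm{Re}\,\xi\cdot\Lambda(u,v)\bigr)\bigr].
\end{equation}
For fixed $\xi\neq0$, unitary changes of $u$ and $v$ preserve $\mathbb{B}$ and
bring $\xi\cdot\Lambda$ to the form $\sum_j\sigma_ju_jv_j$. Write $u=(u',u'')$
with $u'\in\mathbb{C}^R$, and let $\tilde f_{u''}$ be the Fourier transform of $f$
in $u'$. Since $u''$ ranges over a bounded set, the Cauchy-Schwarz inequality
bounds $|\chi_v(\xi)|^2$ by a constant times
$\int\mathrm{d}u''\,|\tilde f_{u''}(\sigma_1v_1,\dots,\sigma_Rv_R)|^2$. We
integrate this over all $(v_1,\dots,v_R)\in\mathbb{C}^R$ by Plancherel's theorem,
and over the bounded range of the other components of $v$. The result is at most a
constant times $\prod_{j\leq R}\sigma_j^{-2}$. Together with
Eq.~(\ref{eq:sing}) and $|\chi_v|\leq1$, this gives
\begin{equation}
\E_v|\chi_v(\xi)|^2\leq c\,(1+|\xi|)^{-2R}
\end{equation}
with a constant $c$. Define
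$I_v=\int(1+|\xi|)^t|\chi_v(\xi)|\,\mathrm{d}\xi$. Minkowski's integral inequality
yields
\begin{equation}
\E_v I_v^2\leq c\Bigl[\int_{\mathbb{C}^K}(1+|\xi|)^{t-R}\,\mathrm{d}\xi\Bigr]^2
\equiv\Gamma ,
\end{equation}
and the constant $\Gamma$ is finite because $R-t=2K+1$.

For almost every $v$, Fourier inversion now shows that the distribution of
$\Lambda(u,v)$, weighted by $f(u)$, has a density $h_v$ with $t$ continuous
derivatives. This density and its $t$-th derivative along $\mathbf{e}$ are bounded
by $I_v$. The functions $F$ and $G$ are averages of such densities over balls
centered at $x\mathbf{e}$ and $-y\mathbf{e}$. Let
$\|F\|=\max(\sup|F|,\sup|F^{(t)}|)$. We apply the estimate to $F$ with $v=b_1$ at
fixed $a_2$, and to $G$ with $v=a_2$ at fixed $b_1$, and obtain
\begin{equation}
\E_{b_1,a_2}\|F\|^2\leq\Gamma,\qquad \E_{b_1,a_2}\|G\|^2\leq\Gamma .
\label{eq:smooth}
\end{equation}
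Note that $\Gamma$ does not depend on $f$, $g$, or $\rho$.

We also need the total weight $Z(x,y)$, which is Eq.~(\ref{eq:C}) with
$P\equiv1$. For $f\equiv1$, the function $H=\E_vh_v$ is the probability density of
$\Lambda(u,v)$. It is bounded by $\sqrt\Gamma$ and is continuous by dominated
convergence. The values of $h_v$ are proportional to the volumes of parallel
sections of a ball, so $h_v$ is largest at the origin. The same then holds for
$H$, and thus $H(0)>0$. Since $Z$ is the product of two such densities, each
averaged over a ball of radius $\rho$, there are constants $c_0$ and $\epsilon_0$
with
\begin{equation}
Z(x,y)\leq\Gamma\ \text{ for all }x,y,\qquad
Z(x,y)\geq c_0\ \text{ for }|x|,|y|,\rho\leq\epsilon_0 .
\label{eq:Z}
\end{equation}

\subsection{Bell inequality}

Take a step $\delta>0$ and the $2t-1$ nodes $x_j=j\delta$, $j=0,\dots,2t-2$. We
interpolate $F$ through any $t$ of the nodes and evaluate Lagrange's formula at an
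arbitrary node. The moduli of the Lagrange coefficients sum to at most
\begin{equation}
\sum_{i=1}^{t}\frac{(2t-2)^{t-1}}{(i-1)!\,(t-i)!}
=\frac{(4t-4)^{t-1}}{(t-1)!}\leq 11^t\equiv L ,
\end{equation}
and the remainder is at most $(2t\delta)^t\|F\|/t!\leq L\delta^t\|F\|$. Let us
choose the $t$ nodes at which $F$ is smallest. Since $F\geq0$, its values there
lie between zero and the median of all $2t-1$ values. It follows that
\begin{equation}
\max_iF(x_i)\leq L\bigl[F(x_j)+\delta^t\|F\|\bigr]
\label{eq:median}
\end{equation}
whenever $F(x_j)$ is not below the median, which is true for at least $t$ indices
$j$. The corresponding inequality for $G$ also holds for at least $t$ indices.
There are only $2t-1$ indices, so some $j$ satisfies both. Applying
Eq.~(\ref{eq:median}) with this $j$, first to $F(0)$ and then to $G(\delta)$, we
find
\begin{equation}
F(0)G(\delta)\leq L^2\sum_{j=0}^{2t-2}F(x_j)G(x_j)+2L^2\delta^t\|F\|\,\|G\| .
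\end{equation}
We average over $b_1$ and $a_2$, and use Eqs.~(\ref{eq:factor}) and
(\ref{eq:smooth}) with the Cauchy-Schwarz inequality. The result is linear in $P$
and extends to mixtures. Every local-realistic theory therefore obeys
\begin{equation}
{\cal B}=C(0,\delta)-L^2\sum_{j=0}^{2t-2}C(j\delta,j\delta)
\leq 2L^2\Gamma\,\delta^{t}.
\label{eq:bell}
\end{equation}
A correlation proportional to $(x-y)^2$ would give a positive Bell function of
order $\delta^2$, while the local-realistic bound is of order $\delta^t$. In the
next section we show that a lossy TMSS comes close enough to this form.

\section{Violations of many-setting Bell inequalities by a continuous variable
state}
\label{sec:viol}

Let Alice and Bob share the TMSS
\begin{equation}
\ket{\Psi_\lambda}=\sqrt{1-\lambda^2}\sum_{j=0}^\infty\lambda^j\ket{j,j},\qquad
\lambda=\tanh r .
\end{equation}
As in Ref.~\cite{Lee11}, a detector of efficiency $\eta$ registers each photon
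independently with probability $\eta$, and dark counts are neglected.

\subsection{Bell tests by displaced on/off detection}
\label{sec:test}

Let $z_1,\dots,z_{n_A}$ be the roots of $p_a$. This polynomial is monic, its
coefficients have modulus at most one, and its coefficient of $z^{n_A-1}$
vanishes. Hence
\begin{equation}
|z_j|<2,\qquad \sum_jz_j=0 .
\label{eq:roots}
\end{equation}
Alice splits her mode equally into $n_A$ parts, displaces the $j$-th part by
$-\sqrt{\lambda/n_A}\,z_j$, and sends it to an on/off detector of efficiency
$\eta_A$. Her outcome is $1$ if all detectors click and $0$ otherwise. Bob does
the same with the $n_B$ roots of $q_b$ and efficiency $\eta_B$. No trial is
discarded. The use of polynomial roots as displacements comes from the
state-engineering and overlap-measurement schemes of
Refs.~\cite{Dakna99,Clausen99}.

This is a phase-space measurement. Let $J$ be a nonempty set of Alice's detectors,
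let $z_J$ be the mean of their roots, and put $\eta_J=\eta_A|J|/n_A$. Evaluation
on coherent states shows that the absence of clicks in $J$ is described by
\begin{equation}
\exp\Bigl(-\frac{\lambda\eta_A}{n_A}\sum_{j\in J}|z_j-z_J|^2\Bigr)
(1-\eta_J)^{\hat n(\sqrt\lambda z_J)},
\end{equation}
where $\hat n(\alpha)$ is the displaced number operator. The last factor has
expectation value $(\pi/\eta_J)W(\sqrt\lambda z_J;s)$, where $W$ is the
quasiprobability function \cite{Cahill69} of order $s=1-2/\eta_J$. By inclusion
and exclusion, ${\cal B}$ is an affine combination of finitely many values of the
one-mode and two-mode quasiprobability functions.

To estimate $P(a,b)$ it is more convenient to resolve all photon numbers. Uniform
loss commutes with the splitting, and it commutes with a displacement if the
amplitude is rescaled by $\sqrt{\eta_A}$. We may thus place the loss first, and
$\eta_A$ may include transmission loss. Alice's mode is then divided among a loss
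mode $j=0$ and $n_A$ ideally detected modes, with amplitudes
$u_0=\sqrt{1-\eta_A}$ and $u_j=\sqrt{\eta_A/n_A}$. Mode $j$ is displaced by
$\alpha_j=-\sqrt\lambda\,u_jz_j$, where $z_0=0$.

For the input $e^{\zeta\hat a^\dagger}\ket0$, the amplitude for photon numbers
$k=(k_0,\dots,k_{n_A})$ is
\begin{equation}
\prod_{j=0}^{n_A}e^{-|\alpha_j|^2/2-\alpha_j^*u_j\zeta}\,
\frac{(u_j\zeta+\alpha_j)^{k_j}}{\sqrt{k_j!}}
=e^{-\lambda S_A/2}\,\lambda^{|k|/2}\,U_k(\zeta/\sqrt\lambda),
\label{eq:amp}
\end{equation}
where $|k|=\sum_jk_j$, $S_A=\sum_ju_j^2|z_j|^2\leq4\eta_A$, and
\begin{equation}
U_k(z)=\prod_{j=0}^{n_A}\frac{u_j^{k_j}(z-z_j)^{k_j}}{\sqrt{k_j!}} .
\label{eq:U}
\end{equation}
The terms linear in $\zeta$ have canceled in the exponent by
Eq.~(\ref{eq:roots}). The amplitude for a number-state input $\ket j$ is
$\sqrt{j!}$ times the coefficient of $\zeta^j$ in Eq.~(\ref{eq:amp}). We define
$S_B$ and $V_l$ in the same way for Bob's photon numbers $l$. The factors
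$\lambda^{-j/2}$ from the two parties cancel the factor $\lambda^j$ in the TMSS,
and the joint distribution is exactly
\begin{equation}
\Pr(k,l)=(1-\lambda^2)\,e^{-\lambda(S_A+S_B)}\,\lambda^{|k|+|l|}\,
\bigl|[U_k,V_l]\bigr|^2 .
\label{eq:exact}
\end{equation}
The probability $P(a,b)$ is the sum of Eq.~(\ref{eq:exact}) over the \emph{click
patterns}, which have $k_j\geq1$ and $l_j\geq1$ in every detected mode.

\subsection{Violations of Bell inequalities}

Assume $\lambda\leq1/4$, and write $M=M(p_a,q_b)$ and
\begin{equation}
N=\lambda^{n}\eta_A^{n_A}\eta_B^{n_B}.
\end{equation}
Consider first the pattern with one photon in each detector and none lost. It has
$U_k=(\eta_A/n_A)^{n_A/2}p_a$ and $V_l=(\eta_B/n_B)^{n_B/2}q_b$. Since
$(1-\lambda^2)e^{-8\lambda}\geq1/8$, this pattern alone gives
\begin{equation}
P(a,b)\geq c_1N|M_{00}|^2,\qquad c_1=\bigl(8\,n_A^{n_A}n_B^{n_B}\bigr)^{-1}.
\label{eq:lower}
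\end{equation}

For an upper bound we sort the click patterns by their excess $|k|+|l|-n$. By
Eq.~(\ref{eq:U}), $U_k$ equals $\eta_A^{n_A/2}p_a$ times a polynomial of degree
$|k|-n_A$ whose coefficients are at most $3^{|k|-n_A}$ in modulus. The same holds
for $V_l$. If the excess is less than $m$, then $[U_k,V_l]$ is therefore
$\eta_A^{n_A/2}\eta_B^{n_B/2}$ times a combination, with bounded coefficients, of
the moments $M_{ij}$ with $i+j<m$. The number of such patterns is a constant, so
together they contribute at most a constant times $N|M|^2$.

For the other click patterns we compare Eq.~(\ref{eq:exact}) with the distribution
$\Pr_*$ that has the same roots but $\lambda=\eta_A=\eta_B=1/2$. The quantity
$|[U_k,V_l]|^2$ depends on $\eta_A$ only through the factor
$(1-\eta_A)^{k_0}\eta_A^{|k|-k_0}$. This factor is at most $\eta_A^{n_A}$, and it
equals $2^{-|k|}$ at $\eta_A=1/2$. Treating Bob likewise and using
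$\frac43e^2<10$, we have
\begin{equation}
\Pr(k,l)\leq10\,\eta_A^{n_A}\eta_B^{n_B}(4\lambda)^{|k|+|l|}\,
{\Pr}_*(k,l).
\end{equation}
Because $\Pr_*$ is normalized and $4\lambda\leq1$, the patterns of excess at least
$m$ contribute at most $10\cdot4^{n+m}N\lambda^m$. Thus there is a constant $c_2$
such that
\begin{equation}
P(a,b)\leq c_2N\bigl(|M|^2+\lambda^m\bigr).
\label{eq:upper}
\end{equation}
The efficiencies enter Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) only through the
common factor $N$. When the moments vanish, all processes with fewer than $m$
extra photons, lost or detected, interfere destructively. Moment conditions play a
similar role in binomial error-correcting codes \cite{Michael16}. Here they are
imposed on pairs of settings and not on a whole subspace, which leaves far more
settings available.

We now choose
\begin{equation}
\rho=\lambda^{m/2},\qquad\delta=\nu\lambda^{m/2},\qquad
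\nu=3+\sqrt{\frac{1+20\,tL^2\Gamma c_2}{c_0c_1}} .
\end{equation}
Let $\lambda_0\leq1/4$ be a constant with $\nu\lambda_0^{m/2}\leq\epsilon_0$. For
$\lambda\leq\lambda_0$, Eqs.~(\ref{eq:support}), (\ref{eq:Z}), (\ref{eq:lower}),
and (\ref{eq:upper}) give
\begin{equation}
C(0,\delta)\geq c_0c_1(\nu-3)^2N\lambda^m,\qquad
C(j\delta,j\delta)\leq10\,\Gamma c_2N\lambda^m .
\end{equation}
With our choice of $\nu$, the Bell function of the TMSS then satisfies
\begin{equation}
{\cal B}\geq N\lambda^m=\eta_A^{n_A}\eta_B^{n_B}\lambda^{n+m}.
\label{eq:quantum}
\end{equation}
The local-realistic bound in Eq.~(\ref{eq:bell}) is $\Omega\lambda^{mt/2}$, with
the constant $\Omega=2L^2\Gamma\nu^t$. The inequality is therefore violated
whenever $0<\lambda\leq\lambda_0$ and
\begin{equation}
\eta_A^{n_A}\eta_B^{n_B}>\Omega\,\lambda^{\gamma},\qquad
\gamma=\frac{m(t-2)}{2}-n=\Bigl(\frac m2-4\Bigr)d-\frac{m(m^2+4m+10)}{2}.
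\label{eq:main}
\end{equation}
The exponent $\gamma$ is positive for $m>8$ and large $d$. For example, $m=12$ and
$d=610$ give $t=420$, $n_A=1244$, $n_B=1256$, and $\gamma=8$.

\subsection{Effects of detection inefficiency}

We begin with the case in which both parties are inefficient, and fix $m$ and $d$
with $\gamma>0$. The constants $\Omega$ and $\lambda_0$ do not depend on the
efficiencies or on the squeezing, and the right-hand side of
Eq.~(\ref{eq:main}) vanishes as $r\to0$. \emph{For any $\eta_A,\eta_B>0$, every
TMSS with sufficiently small $r>0$ thus violates a Bell inequality.} The same
array of detectors serves for all efficiencies.

In the \emph{symmetric} case $\eta_A=\eta_B=\eta$, let $\eta_c(r)$ be the infimum
of the efficiencies at which the TMSS violates some Bell inequality. For
$\tanh r\leq\lambda_0$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\eta_c(r)\leq\Omega^{1/n}(\tanh r)^{\gamma/n}.
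\end{equation}
As $d\to\infty$ the exponent $\gamma/n$ tends to $m/8-1$, and $m$ is arbitrary. We
conclude that
\begin{equation}
\eta_c(r)=O(r^\kappa)\quad\text{as }r\to0,\quad\text{for every }\kappa>0 .
\end{equation}
This replaces the limit $2/3$ of Refs.~\cite{Lee11,Brask12,McDermott22}.

In the \emph{asymmetric} case the restriction to weak squeezing can be removed.
Let $r>0$ be arbitrary. Alice places a beam splitter of transmissivity $\tau$ in
front of her array and monitors the reflected beam with one more detector of
efficiency $\eta_A$. Her outcome is $1$ only if this detector is silent and all
the others click. Her mode is divided among the monitor, the loss mode, and the
array in the proportions $\eta_A(1-\tau)$, $1-\eta_A$, and $\eta_A\tau$.
Projecting the first part on the vacuum amounts to applying $T^{\hat n/2}$, with
$T=1-\eta_A+\eta_A\tau$, followed by the network of Sec.~\ref{sec:test} with
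efficiency $\eta_A'=\eta_A\tau/T$. Furthermore,
\begin{equation}
T^{\hat n/2}\ket{\Psi_{\tanh r}}
=\frac{\ket{\Psi_\lambda}}{\sqrt{1-\lambda^2}\,\cosh r},\qquad
\lambda=\sqrt T\tanh r .
\end{equation}
The parties adjust their displacements to these effective values of $\lambda$ and
$\eta_A'$. All probabilities $P(a,b)$ are then the earlier ones multiplied by a
common factor of at least $1/\cosh^2r$, again with no trial discarded. By
Eq.~(\ref{eq:quantum}), a violation occurs if $\lambda\leq\lambda_0$ and
\begin{equation}
(\eta_A')^{n_A}\eta_B^{n_B}>\Omega\,\lambda^\gamma\cosh^2r .
\label{eq:asym}
\end{equation}

For $\eta_A=1$ we have $\eta_A'=1$, and $\lambda=\sqrt\tau\tanh r$ can be made as
small as we like. \emph{If one party is efficient, every TMSS with $r>0$ thus
violates a Bell inequality at every $\eta_B>0$.} The corresponding bound in
Ref.~\cite{Lee11} is $1/2$ and is approached only for weak squeezing. The
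conclusion is stable under a small inefficiency of Alice. For $1/2<\eta_A<1$ the
choice $\tau=(1-\eta_A)/\eta_A$ gives $\eta_A'=1/2$ and
$\lambda^2=2(1-\eta_A)\tanh^2r$. Since $\gamma/n_B$ can be arbitrarily large,
Eq.~(\ref{eq:asym}) shows that, at any fixed $r$, Bob's bound efficiency vanishes
faster than any power of $1-\eta_A$.

\section{Discussion and Conclusions}
\label{sec:disc}

A weakly squeezed TMSS is close to a state of two qubits, and this has been the
explanation for the appearance of Eberhard's value in earlier tests
\cite{Lee11,McDermott22}. Our test singles out rare multiphoton events, in which
many number states contribute at the same order in $r$. These events cost a factor
$\lambda^n$ in probability. The local-realistic bound, however, falls roughly as
$\lambda^{mn/8}$ for large $d$, because the effect of loss cancels below order
$m$. For $m>8$ this gain outweighs any fixed inefficiency.

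The test has $O(\lambda^{-2md})$ settings per party. In the symmetric case one may
take $\lambda$ proportional to $\eta^{n/\gamma}$, so that for fixed $m$ and $d$
the number of settings is polynomial in $1/\eta$. Some growth is unavoidable. A
party with at most $1/\eta$ settings could split the lossless mode and perform all
of its measurements at once \cite{Mehboudi24}, which rules out a violation.

The result is one of principle. Our example uses $2500$ detectors, the coincidence
probabilities are extremely small, and the polynomial just mentioned has a very
high degree. We have shown that $\Omega$ and $\lambda_0$ are finite and positive
but have not evaluated them. The violation is strict and involves finitely many
settings, so it survives sufficiently weak dark counts and displacement errors,
but we claim no practical tolerance. Indeed, local models exist for entangled
Gaussian states under sufficiently noisy displaced photodetection
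\cite{Jabbour22}.

To summarize, we have derived Bell inequalities with polynomial settings and shown
that one TMSS violates them under arbitrarily strong loss, using linear optics and
on/off detectors. With loss on both sides the bound efficiency vanishes faster
than any power of the squeezing parameter, and with loss on one side it is zero
for all squeezing parameters. It remains open whether $\eta_c(r)$ is positive at
fixed $r$, and how few detectors are needed to go below $2/3$.

\end{document}
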